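\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Problem-Independent Rare Event Simulation by Annealing the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rare events for systems driven by Gaussian noise of small variance $\eps$, including diffusions with state dependent noise. We analyze an estimator that lowers the noise level gradually and uses the system only to test whether a noise sample produces the event. It needs no subsolution, importance function, minimizing path or choice of basis. For events defined by regular analytic constraints, with no assumption on the number or degeneracy of the minimizers, $O(\delta^{-2}\eps^{-2})$ tests give mean relative error $\delta$ as $\eps\to0$. In the absence of corners the constant depends on the problem only through its large deviation rate. We also show that no basis-free scheme can improve this order.
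\end{abstract}

\maketitle

\section{Introduction}

This paper shows that rare event probabilities for systems driven by small Gaussian noise can be estimated at polynomial cost by a scheme that knows nothing about the system. The standard efficient methods, importance sampling and splitting, must be tailored to the problem through a subsolution of a Hamilton--Jacobi equation or through the minimizers of the rate function. Dupuis, Wu and Snarski \cite{DWS} showed that such constructions can be avoided by combining samples taken at several values of the noise variance $\eps$, which they call temperature. Their infinite swapping (INS) estimator has two limitations. With a fixed number of temperatures its relative variance is still exponential in $1/\eps$. It also needs likelihood ratios between temperatures, which do not exist for diffusions. For Brownian motion they avoid the second difficulty by swapping only a few well chosen coordinates, and they ask whether a suitable basis can be found for general diffusions.

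We show that if the temperatures are combined differently then no basis is needed, and the cost drops to order $\eps^{-2}$. This is the order of the squared logarithm of the probability, and it is optimal among basis-free schemes. The estimator is a form of annealed importance sampling. The event may be non-convex, and the minimizers may form a disconnected or singular set. The Markov chain that we use can therefore mix very slowly, and the proof uses no spectral gap. It rests instead on a coupling of the conditioned laws of the noise at neighboring temperatures.

Section \ref{sec:form} gives the assumptions and the estimator. Section \ref{sec:perf} proves the upper bound on the error (Theorem \ref{thm:main}) and the matching lower bound (Theorem \ref{thm:lower}). Risk-sensitive functionals are treated in Section \ref{sec:ext}, and the assumptions are verified for diffusions in Section \ref{sec:ex}. Earlier work is discussed in Section \ref{sec:rel}, and two supporting lemmas are proved in the Appendix.

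\section{Problem Formulation and the Estimator}\label{sec:form}

\subsection{The class of problems}

Let $\gamma$ be a centered Gaussian measure with full support on a separable Banach space $(B,\|\cdot\|)$, and let $W$ have law $\gamma$. The Cameron--Martin space $(H,|\cdot|,\langle\cdot,\cdot\rangle)$ is dense and compactly embedded in $B$. We regard $B^*$ as a subspace of $H$ and write $\langle e,x\rangle$ for $e(x)$. Standard facts on Gaussian measures can be found in \cite{Bog}. For a Borel set $A\subset B$ the probability of interest and its rate are
\[
p^\eps\doteq P(\sqrt\eps\,W\in A),\qquad I(A)\doteq\inf\{|h|^2/2:h\in A\cap H\}.
\]
A point that attains the infimum is called a \emph{minimizer}.

In general a diffusion is not a continuous function of the driving path alone, but it is a continuous function of the path and its iterated integrals. We therefore allow an auxiliary quadratic map $Q$. It appears in the hypotheses and not in the estimator.

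\begin{condition}\label{con:Q}
There are a Borel set $D\subset B$ with $\gamma(D)=1$, a Borel map $Q$ from $D$ to a separable Banach space, and a bounded bilinear map $q$ on $H\times B$, such that for $h\in H$, $y\in D$ and $t\in\R$,
\[
h+ty\in D,\qquad Q(h+ty)=Q(h)+tq(h,y)+t^2Q(y).
\]
\end{condition}

The choice $D=B$, $Q=0$ is always available. On $D$ define
\[
\rho(x,x')\doteq\|x-x'\|+\|Q(x)-Q(x')\|,\qquad N(x)\doteq\|x\|+\|Q(x)\|^{1/2}.
\]
The condition implies that $q$ is symmetric on $H\times H$, that $Q(h)=q(h,h)/2$, and that $N(ty)=|t|N(y)$ and $N(h+y)\le C(|h|+N(y))$. Since $H$ is compactly embedded in $B$,
\begin{equation}\label{eq:weak}
\rho(h_i+v_i,h)\to0\quad\text{if $h_i\to h$ weakly in $H$ and $N(v_i)\to0$.}
\end{equation}
Inequalities between vectors are understood componentwise.

\begin{condition}\label{con:A}
We have $A\subset D$, $0<I(A)<\infty$ and $p^\eps>0$ for all $\eps\in(0,1]$. In addition:
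\begin{enumerate}
\item If $x_i\in A$, $h\in H$ and $\rho(x_i,h)\to0$, then $h\in A$.
\item Each minimizer $h_0$ has a $\rho$-neighborhood $O$ with $A\cap O=\{G\ge0\}$, where $G:O\to\R^m$ is $\rho$-Lipschitz and $G(h_0)=0$. There is $\bar r>0$ such that, for every $y\in D$ with $N(y)\le1$, the map $(h,t)\mapsto G(h+ty)$ extends holomorphically to $\{|h-h_0|<\bar r,\ |t|<\bar r\}$ in the complexification of $H\times\R$, with a bound that is uniform in $y$. The derivative $DG(h_0):H\to\R^m$ is onto.
\end{enumerate}
\end{condition}

Both $G$ and $m\geq 1$ may depend on $h_0$. We say that $A$ has \emph{no corners} if $m=1$ at every minimizer. Nothing is assumed about second derivatives.

\begin{example}
Let $B=H=\R^d$, let $f$ be any real analytic function that vanishes somewhere on the unit sphere, and let $A=\{x:|x|^2\ge1+f(x)^2\}$. Condition \ref{con:A} holds with $Q=0$ and no corners. The minimizers form the analytic variety $\{|x|=1,\ f(x)=0\}$, which may have any singularities.
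\end{example}

\subsection{The annealing estimator}

For $\eps\in(0,1)$ let $K\doteq\lceil1/\eps\rceil$ and $\beta_j\doteq\min\{j,1/\eps\}$. Put $A_0\doteq B$ and $A_j\doteq\sqrt{\beta_j}\,A$ for $1\le j\le K$. Thus $w\in A_j$ means that the noise $w$ produces the event at temperature $1/\beta_j$. The only design parameter is a positive integer $M$. Let $n\doteq KM$, and for $k=(j-1)M+i$ with $1\le j\le K$ and $0\le i\le M$ let
\[
\psi_k\doteq\cos^2\Big(\frac{\pi i}{2M}\Big)1_{A_{j-1}}+\sin^2\Big(\frac{\pi i}{2M}\Big)1_{A_j}.
\]
Let $\T_j(w,\cdot)$ be the law of $\sqrt{1-1/j}\,w+W/\sqrt j$. For $k\ge1$ let $P_k$ be the kernel that proposes $w'\sim\T_{\lceil k/M\rceil}(w,\cdot)$ and accepts it with probability $\min\{1,\psi_k(w')/\psi_k(w)\}$.

Start with $w_0\sim\gamma$ and $\theta_0=1$. For $k=1,\ldots,n$ set
\[
\theta_k\doteq\theta_{k-1}\frac{\psi_k(w_{k-1})}{\psi_{k-1}(w_{k-1})},\qquad w_k\sim P_k(w_{k-1},\cdot).
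\]
If some $\theta_k$ is zero we stop, and all later weights are zero. The estimator is $\hat\theta^\eps\doteq\theta_n$. Since the last move is not needed, it uses $n$ samples of $W$ and at most $3n$ tests of membership in $A$.

Let $Z_k\doteq\int\psi_k\,d\gamma$ and $\pi_k\doteq\psi_k\gamma/Z_k$. Then $Z_0=1$ and $Z_n=p^\eps$.

\begin{lemma}\label{lem:mean}
Each $P_k$ is self-adjoint on $L^2(\pi_k)$ with spectrum in $[0,1]$. Moreover $E\hat\theta^\eps\le p^\eps$, with equality if the sets $A_j$ decrease.
\end{lemma}

\begin{proof}
The Ornstein--Uhlenbeck kernel $\T_j$ is self-adjoint and nonnegative on $L^2(\gamma)$. Hence $P_k$ is reversible, and with $j=\lceil k/M\rceil$,
\[
Z_k\,\pi_k(fP_kf)\ge\int_0^1\gamma\big(f1_{\{\psi_k>s\}}\T_j(f1_{\{\psi_k>s\}})\big)\,ds\ge0.
\]
For $\varphi\ge0$, induction and the invariance of $\pi_k$ give
\[
E[\theta_k\varphi(w_k)]\le\int_{\{\psi_{k-1}>0\}}\psi_kP_k\varphi\,d\gamma\le\int\psi_k\varphi\,d\gamma .
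\]
Both are equalities when the sets $\{\psi_k>0\}$ decrease.
\end{proof}

\section{Analysis of the Error}\label{sec:perf}

We measure performance by the mean relative error $E|\hat\theta^\eps/p^\eps-1|$ of a single run, which accounts for both bias and fluctuations. Write $p_j\doteq\gamma(A_j)$ and $\nu_j\doteq\gamma(\cdot\mid A_j)$.

For a heuristic picture, take $A=[a,\infty)\subset\R$. Then $\nu_j$ lives within $O(j^{-1/2})$ of $a\sqrt j$, so one step of $\T_j$ is enough to pass from $\nu_{j-1}$ to $\nu_j$. Each of the $K$ stages should then add $O(1/M)$ to the squared relative error. For general $A$ the chain is soon trapped near one part of the set of minimizers. However, this set is the same at every temperature, and trapping should be harmless if little mass has to pass between its parts after the early stages.

\subsection{The upper bound}

The next lemma makes this picture precise. Its main feature is that the mass left uncoupled is summable in $j$. We prove it after the theorem.

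\begin{lemma}\label{lem:couple}
Assume Conditions \ref{con:Q} and \ref{con:A}. There are constants $C_0,C_1,j_0$, independent of $\eps$, such that for $j_0\le j\le K$ we have $C_0^{-1}\le p_j/p_{j-1}\le C_0$, and there is a measure $\Gamma$ on pairs $(w,\tilde w)$ with $w-\tilde w\in H$ that has the following properties.
\begin{enumerate}
\item Its marginals are bounded above by $\nu_{j-1}$ and $\nu_j$, and its mass is at least $1-C_1/(j\log^2j)$.
\item $\T_j(w,A_{j-1})\ge1/C_0$ holds $\Gamma$-almost everywhere.
\item $\int e^{j|w-\tilde w|^2}d\Gamma\le C_0$.
\end{enumerate}
If $A$ has no corners, then $C_0$ depends only on $I(A)$.
\end{lemma}

\begin{theorem}\label{thm:main}
Assume Conditions \ref{con:Q} and \ref{con:A}. There is $C<\infty$ such that
\[
E\left|\frac{\hat\theta^\eps}{p^\eps}-1\right|\le\frac{C}{\sqrt{\eps M}}+o(1)\qquad\text{as }\eps\to0,
\]
where the term $o(1)$ does not depend on $M$. If $A$ has no corners, then $C$ depends only on $I(A)$.
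\end{theorem}

\begin{remark}
Given $\delta\in(0,1]$, the choice $M=\lceil4C^2/(\delta^2\eps)\rceil$ gives error at most $\delta$ for all small $\eps$, at a cost of $n=O(\delta^{-2}\eps^{-2})$ steps. The dimension and the geometry of the minimizers affect how small $\eps$ must be, which we do not quantify. They do not affect the exponent or, without corners, the constant. The theorem makes no claim about the second moment of $\hat\theta^\eps$.
\end{remark}

Two more lemmas are needed. Let $\mathcal F$ be the set of Borel functions from $B$ to $[0,2]$. Put $s_k\doteq(\psi_k/Z_k)^{1/2}$ and $\cE_k(f)\doteq\pi_k(f(f-P_kf))$, with $\cE_0\doteq0$.

\begin{lemma}\label{lem:ais}
We have $E|\hat\theta^\eps/p^\eps-1|\le2(\sum_{k<n}\eta_k)^{1/2}$, where
\[
\eta_k\doteq4\int(s_k-s_{k+1})^2d\gamma+\sup_{f\in\mathcal F}\big[2\pi_k(f)-2\pi_{k+1}(f)-\cE_k(f)\big].
\]
\end{lemma}

\begin{proof}
Let $\omega_k\doteq\theta_k/Z_k$, so that $\sqrt{\omega_{k+1}}=\sqrt{\omega_k}\,s_{k+1}(w_k)/s_k(w_k)$. Define $f_k\in\mathcal F$ by $f_0=1$ and
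\[
\tilde f_{k+1}\doteq\min\{2,f_ks_k/s_{k+1}\},\qquad f_{k+1}\doteq P_{k+1}\tilde f_{k+1}
\]
on $\{s_{k+1}>0\}$, with both functions zero elsewhere. Then $E[\sqrt{\omega_k}\varphi(w_k)]\ge\pi_k(f_k\varphi)$ for all $\varphi\ge0$. Indeed, if this holds for $k$ then
\begin{align*}
E[\sqrt{\omega_{k+1}}\varphi(w_{k+1})]&\ge\int f_ks_ks_{k+1}P_{k+1}\varphi\,d\gamma\\
&\ge\pi_{k+1}(\tilde f_{k+1}P_{k+1}\varphi)=\pi_{k+1}(f_{k+1}\varphi).
\end{align*}

Let $\Phi_k\doteq\pi_k((2-f_k)^2)+\cE_k(f_k)$, so that $\Phi_0=1$. Since $x^2+x^2(1-x)\le1$ on $[0,1]$, the spectral theorem gives the first inequality in
\begin{align*}
\Phi_{k+1}&\le\pi_{k+1}((2-\tilde f_{k+1})^2)\le\int(2s_{k+1}-f_ks_k)^2d\gamma\\
&=\pi_k((2-f_k)^2)+2\pi_k(f_k)-2\pi_{k+1}(f_k)+2\int f_k(s_k-s_{k+1})^2d\gamma\\
&\le\Phi_k+\eta_k .
\end{align*}
Using $E\omega_n\le1$ and $(2-x)^2\ge3-2x$, we obtain
\[
E(\sqrt{\omega_n}-1)^2\le2-2\pi_n(f_n)\le\Phi_n-1\le\sum\nolimits_{k<n}\eta_k .
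\]
Since $E(\sqrt{\omega_n}+1)^2\le4$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

To bound $\eta_k$ we use inequalities of the form
\begin{equation}\label{eq:star}
|\nu_{j-1}(f)-\nu_j(f)|\le\sqrt{\Lambda_j\cD_j(f)}+\delta_j\qquad\text{for all }f\in\mathcal F,
\end{equation}
where
\[
\cD_j(f)\doteq\frac1{\min\{p_{j-1},p_j\}}\iint_{(A_{j-1}\cup A_j)^2}(f(w')-f(w))^2\,\T_j(w,dw')\gamma(dw).
\]
The early stages are handled by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:early}
For each fixed $j\le1/\eps$ and each $\delta_j>0$, \eqref{eq:star} holds with some finite $\Lambda_j$ that does not depend on $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j$ and let $\kappa_j\doteq\max\{p_j/p_{j-1},p_{j-1}/p_j\}$. Let $k=(j-1)M+i$ with $0\le i<M$, and let $\Delta\doteq\pi/(2M)$. Note that $Z_k$ lies between $p_{j-1}$ and $p_j$. Since $\psi_k\ge\frac14\sin^2(2i\Delta)$ on $A_{j-1}\cup A_j$,
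\[
\sin^2(2i\Delta)\,\cD_j(f)\le8\kappa_j\cE_k(f).
\]
Since $|\sqrt{\psi_k}-\sqrt{\psi_{k+1}}|\le\Delta1_{A_{j-1}\cup A_j}$,
\[
\int(s_k-s_{k+1})^2d\gamma\le\frac4{Z_k}\int\big(\sqrt{\psi_k}-\sqrt{\psi_{k+1}}\big)^2d\gamma\le8\kappa_j\Delta^2 .
\]
The measure $\pi_k$ is a mixture of $\nu_{j-1}$ and $\nu_j$, and the derivative of the mixing weight with respect to $\sin^2(i\Delta)$ is $p_{j-1}p_j/Z_k^2\le\kappa_j$. So the weight changes by at most $\kappa_j(\Delta\sin(2i\Delta)+\Delta^2)$ from $k$ to $k+1$. Given \eqref{eq:star}, it follows that
\begin{align*}
2\pi_k(f)-2\pi_{k+1}(f)&\le2\kappa_j\Delta\Big(\sqrt{8\kappa_j\Lambda_j\cE_k(f)}+\delta_j\Big)+4\kappa_j\Delta^2\\
&\le\cE_k(f)+8\kappa_j^3\Lambda_j\Delta^2+2\kappa_j\Delta\delta_j+4\kappa_j\Delta^2 .
\end{align*}
Summing over $i$ and $j$,
\begin{equation}\label{eq:sum}
\sum_{k<n}\eta_k\le\sum_{j=1}^K\Big[\frac{90\kappa_j^3(1+\Lambda_j)}{M}+\pi\kappa_j\delta_j\Big].
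\end{equation}

Next let $j\ge j_0$, and consider a pair $(w,\tilde w)$ from Lemma \ref{lem:couple}. By the Cameron--Martin formula, the density $\ell$ of $\T_j(\tilde w,\cdot)$ with respect to $\T_j(w,\cdot)$ satisfies $\int\ell^{-1}\,\T_j(w,dw')\le e^{j|w-\tilde w|^2}$. By the Cauchy--Schwarz inequality the common part of the two measures on $A_{j-1}$ has mass
\[
c(w,\tilde w)\doteq\int_{A_{j-1}}\min\{1,\ell\}\,\T_j(w,dw')\ge\frac{\T_j(w,A_{j-1})^2}{1+e^{j|w-\tilde w|^2}} .
\]
Thus $\int c^{-1}d\Gamma\le2C_0^3$. Let $e(w)\doteq\int_{A_{j-1}}(f(w')-f(w))^2\,\T_j(w,dw')$. Integration against the common part gives
\[
c(w,\tilde w)(f(w)-f(\tilde w))^2\le2e(w)+2e(\tilde w).
\]
Since $\nu_{j-1}(e)$ and $\nu_j(e)$ are at most $\cD_j(f)$, we get $\int|f(w)-f(\tilde w)|\,d\Gamma\le(8C_0^3\cD_j(f))^{1/2}$. Hence \eqref{eq:star} holds with $\Lambda_j=8C_0^3$ and $\delta_j=2C_1/(j\log^2j)$.

Now fix $j_1\ge\max\{j_0,2\}$ and let $\eps\le1/j_1$. For $j\le j_1$ use Lemma \ref{lem:early} with $\delta_j=1/(\kappa_jj_1^2)$. If $M\ge1/\eps$, then by \eqref{eq:sum} and $K\le2/\eps$,
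\[
\sum_{k<n}\eta_k\le\frac{180\,C_0^3(1+8C_0^3)}{\eps M}+C(j_1)\eps+\frac\pi{j_1}+\frac{2\pi C_0C_1}{\log j_1}.
\]
The last three terms vanish if $j_1\to\infty$ slowly enough as $\eps\to0$, and Lemma \ref{lem:ais} gives the claim. If $M<1/\eps$ the claim holds for any $C\ge2$, because the error is at most $2$ by Lemma \ref{lem:mean}.
\end{proof}

\subsection{Coupling neighboring temperatures}

For a finite dimensional subspace $S\subset B^*$, let $\Pi:B\to S$ be the continuous extension of the orthogonal projection. Let $\Pi^\perp x\doteq x-\Pi x$, and let $\gamma^\perp$ be the law of $\Pi^\perp W$. The following estimates are proved in the Appendix.

\begin{lemma}\label{lem:gauss}
Assume Condition \ref{con:Q}.
\begin{enumerate}
\item For each $L\geq1$ there is a finite dimensional $S_L\subset B^*$ such that, whenever $S\supset S_L$, we have $\int e^{LN^2}d\gamma^\perp<\infty$ and $\|h\|\le|h|/L$ for all $h\in H$ orthogonal to $S$.
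\item Fix $S$ and $\eta>0$. Let $Y\sim\gamma^\perp$ be independent of $W$, and let $Y'=\sqrt{1-1/j}\,Y+W/\sqrt j$. Then $Y'\in D$ almost surely, and there are $C,c>0$ independent of $j$ with $P(\|Q(Y')-Q(Y)\|>\eta)\le Ce^{-c\sqrt j}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
Write $I$ for $I(A)$. Throughout, $j$ is large, and $C,c$ are positive constants that do not depend on $j$ or $y$. In the first two steps we fix a minimizer $h_0$. Cauchy's estimates and the homogeneity of $N$ give
\begin{equation}\label{eq:cauchy}
\|\partial_t^iD_h^{i'}G(h+ty)\|\le C_{i,i'}N(y)^i\qquad\text{if }|h-h_0|\le\bar r/2,\ |t|N(y)\le\bar r/2 .
\end{equation}
The Lipschitz property gives
\begin{equation}\label{eq:lip}
|G(h+ty)-G(h+ty')|\le C\big(|t|\,\|y-y'\|+t^2\|Q(y)-Q(y')\|\big).
\end{equation}
Thus $y\mapsto\partial_tG(h+ty)|_{t=0}$ is Lipschitz for $\|\cdot\|$, and it is linear on the dense subspace $H$. So $DG(h)$ extends to a linear map on $B$ of norm at most $C$, and this derivative equals $DG(h)y$. In particular the gradients $\nabla G_i(h)$ are bounded in $B^*$.

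\smallskip\noindent\emph{Step 1: proposals stay in the event.}
Let $a_*\doteq P(DG(h_0)(W-h_0/2)>0)$. This is positive because $DG(h_0)$ is onto. If $m=1$, it is at least the probability that a standard normal variable exceeds $|h_0|/2=\sqrt{I/2}$. Choose $R$ so that
\[
\Xi\doteq\{\xi\in D:N(\xi)\le R,\ DG(h_0)(\xi-h_0/2)\ge1/R\}
\]
has $\gamma(\Xi)\ge3a_*/4$.

Let $t=(j-1)^{-1/2}$ and $\vartheta=\sqrt{1-1/j}$. Consider $x=h+ty\in A$ with $|h-h_0|\le r_*$ and $N(y)\le j^{1/10}$, where $r_*\le\min\{1,\bar r/4\}$. The proposal made from $x/t$ with noise $\xi$ is $x'/t$, where
\[
x'=\vartheta h+ty',\qquad y'=\vartheta y+\xi/\sqrt j .
\]
Suppose that $\xi\in\Xi$, $y'\in D$ and $\|Q(y')-Q(y)\|\le\eta\le1$. Then $\|y'-y\|=O(j^{-1/2})$ and $N(y')=O(j^{1/10})$. By \eqref{eq:cauchy} there is an expansion
\[
G(h+sy)=G(h)+sDG(h)y+s^2G_2(h,y)+O(|s|^3N(y)^3),
\]
and likewise for $y'$. Taking $s=j^{-2/5}$ and using \eqref{eq:lip}, we find $|G_2(h,y')-G_2(h,y)|\le C\eta+O(j^{-1/10})$. Taking $s=t$, and using \eqref{eq:cauchy} and $j(1-\vartheta)\to1/2$, we then find
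\[
\big|j(G(x')-G(x))-DG(h_0)(\xi-h_0/2)\big|\le C\eta+Cr_*(1+R)+o(1).
\]
Fix $\eta$ and $r_*$ so that the right side is below $1/R$ for large $j$. Then $G(x')\ge G(x)\ge0$, so $x'\in A$. Let $\mathcal Y_j$ be the set of $y\in D$ with $N(y)\le j^{1/10}$ and
\[
\gamma\big(\xi:y'\in D,\ \|Q(y')-Q(y)\|\le\eta\big)\ge1-a_*/4 .
\]
We have shown that
\begin{equation}\label{eq:acc}
\T_j(x/t,A_{j-1})\ge a_*/2\qquad\text{if }x=h+ty\in A,\ |h-h_0|\le r_*,\ y\in\mathcal Y_j .
\end{equation}

\smallskip\noindent\emph{Step 2: coordinates near $h_0$.}
From now on $\beta\in[j-1,j]$ and $t=\beta^{-1/2}$. Let $S_0\subset B^*$ be the span of the $\nabla G_i(h_0)$. By Lagrange's rule $h_0\in S_0$. The implicit function theorem applies uniformly in $y$ by \eqref{eq:cauchy}. It gives a ball $O_0\subset S_0$ about $h_0$ and $r>0$ with the following properties, for $g\in\R^m$, $k\in H$ and $|g|,|k|,|s|N(y)<4r$.
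\begin{itemize}
\item The map $a\mapsto G(a+k+sy)$ is a diffeomorphism on $O_0$, and it takes the value $g$ at a point $a(g,k+sy)$.
\item This point extends to a holomorphic function of $(g,k,s)$, bounded uniformly in $y$.
\item $J\doteq|\det\partial_ga|$ is bounded above and away from zero, and $|a(g,k+sy)+k-h_0|\le r_*$.
\end{itemize}
Thus $a$, $J$ and $F\doteq|a|^2/2$ obey bounds like \eqref{eq:cauchy} when $4r$ is replaced by $3r$. The gradient $\nabla F(g,k)$ in $k$ is a linear combination of the $\nabla G_i(a(g,k)+k)$ with bounded coefficients. It is therefore bounded in $B^*$, and $\partial_sF(g,k+sy)|_{s=0}=\langle\nabla F(g,k),y\rangle$.

Let $L$ be large and let $S\supset S_0+S_L$ have dimension $d$. Both are fixed in Step 3, and the constants of the present step depend on neither. Let
\[
U\doteq\{u=(g,z)\in\R^m\times(S\ominus S_0):|u|<r\},\qquad U_+\doteq U\cap\{g\ge0\}.
\]
By Lemma \ref{lem:gauss}, $|\Pi^\perp\nabla F|\le C/L$. Since the third derivatives of $F$ are bounded, Taylor's formula with step $L^{-1/2}$ shows that $\Pi^\perp\nabla F(g,\cdot)$ has Lipschitz constant at most $CL^{-1/2}$ on $\{|k|\le2r\}$. So for large $L$ and $u\in U$ the equation
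\begin{equation}\label{eq:fix}
k=-\Pi^\perp\nabla F(g,z+k)
\end{equation}
has a unique solution $k(u)$ with $|k(u)|\le r$. It is analytic and Lipschitz in $u$, lies in $B^*$, is orthogonal to $S$, and satisfies $|k(u)|\le C/L$. Define
\[
V(u)\doteq F(g,z+k(u))+|z|^2/2+|k(u)|^2/2-I .
\]
For $u\in U_+$ the point $a(g,z+k(u))+z+k(u)$ lies in $A\cap H$, and hence $V(u)\ge0$. Since $\nabla F(0,0)\in S_0$, we have $k(0)=0$ and $V(0)=0$. Also $\partial_gV(0)=\langle h_0,\partial_ga(0,0)\rangle\ne0$, so the analytic function $V$ is not identically zero.

For $u\in U_+$ and $y\in D\cap\ker\Pi$ with $tN(y)\le r$, put
\[
h_t(u,y)\doteq a(g,z+k(u)+ty)+z+k(u),\qquad x_t(u,y)\doteq h_t(u,y)+ty .
\]
The map $x_t$ is injective and takes values in $A$. We express the law of $tW$ in these coordinates. Its components $a\in S_0$, $z\in S\ominus S_0$ and $t\Pi^\perp W$ are independent. With the last two fixed, change variables from $a$ to $g$. Then, with $u$ fixed, apply the Cameron--Martin formula to the shift $\Pi^\perp W=y+k(u)/t$. On the range of $x_t$, the law of $tW$ is thus the image of
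\begin{equation}\label{eq:dens}
(\beta/2\pi)^{d/2}e^{-\beta(I+V(u))}J(g,z+k(u)+ty)\,e^{-\mathcal R_t(u,y)}\,du\,\gamma^\perp(dy),
\end{equation}
where
\[
\mathcal R_t(u,y)\doteq t^{-2}\big[F(g,z+k(u)+ty)-F(g,z+k(u))+t\langle k(u),y\rangle\big].
\]
By \eqref{eq:fix} the bracket is a second order Taylor remainder. Hence $|\mathcal R_t|\le C_2N(y)^2$ for some $C_2\ge1$, and $\mathcal R_t$ is Lipschitz in $(u,t)$ with constant $C(1+N(y))^3$.

\smallskip\noindent\emph{Step 3: localization.}
Suppose that $h_i+v_i\in A$, $\limsup|h_i|^2/2\le I$ and $N(v_i)\to0$. By \eqref{eq:weak} and Condition \ref{con:A}, every weak limit point of $\{h_i\}$ lies in $A$. It is therefore a minimizer, and a limit point in norm. In particular the set of minimizers is nonempty and compact in $H$.

For each minimizer $h_0$ choose $r_0>0$, independent of $L$ and $S$, such that $|h-h_0|,N(v),|k|\le r_0$ imply the following: $h+v\in O$, the projection of $h$ on $S_0$ lies in $O_0$, $|G(h+v)|+|h-h_0|\le r/2$, and $N(v-k)\le r$. Cover the minimizers by finitely many of the balls $\{|h-h_0|<r_0\}$. Take Lipschitz functions $\chi:H\to[0,1]$, one supported in each ball, with $\sum\chi\le1$ everywhere and $\sum\chi=1$ near the minimizers. By the previous paragraph there is $c_0>0$, smaller than each $r_0$, such that
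\[
\sum\chi(h)=1\qquad\text{if }h+v\in A,\ |h|^2/2\le I+c_0,\ N(v)\le c_0 .
\]
Now fix $L$ so that $Lc_0^2\ge I+1$ and so that, for each of the finitely many $h_0$, Step 2 applies, $L\ge2C_2$, $|k(u)|\le r_0$, and $N(k(u)+v)\le r_0$ whenever $N(v)$ is small enough. Then fix one space $S$ that contains $S_L$ and all the spaces $S_0$.

If $x\in A$, $\chi(\Pi x)>0$ and $N(\Pi^\perp x)\le r_0$, then $x=x_t(u,y)$ with $|u|\le r/2$. Let
\[
\alpha_t(u,y)\doteq\chi(\Pi x_t(u,y))\,J(g,z+k(u)+ty)\,e^{-\mathcal R_t(u,y)}\,1_{\mathcal Y_j}(y).
\]
For $y\in\mathcal Y_j$ we have $N(k(u)+ty)\le r_0$, and so $\alpha_t$ vanishes for $|u|>r/2$. Both $\alpha_t$ and its Lipschitz constant in $(u,t)$ are at most $Ce^{2C_2N(y)^2}$, which is integrable under $\gamma^\perp$. By Lemma \ref{lem:gauss} and Markov's inequality, $\gamma^\perp(\mathcal Y_j^c)\le Ce^{-cj^{1/5}}$. Moreover
\[
P\big(|t\Pi W|^2/2>I+c_0\big)+P\big(N(t\Pi^\perp W)>c_0\big)\le Ce^{-\beta(I+c)}.
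\]
It follows that the law of $tW$ restricted to $A$ dominates the sum over $h_0$ of the images under $x_t$ of
\begin{equation}\label{eq:piece}
(\beta/2\pi)^{d/2}e^{-\beta(I+V(u))}\alpha_t(u,y)\,du\,\gamma^\perp(dy),
\end{equation}
and that the difference has mass at most $Ce^{-\beta I-cj^{1/5}}$.

\smallskip\noindent\emph{Step 4: resolution of singularities.}
We use Hironaka's theorem in the following local form \cite{Ati}, \cite[Chapter 2]{Wat}. Let a real analytic function on a connected open set be not identically zero. Then every point has a neighborhood that is the image of an analytic manifold under a proper analytic map, which is an isomorphism off the zero set of the function. In suitable local coordinates, both the composed function and the Jacobian of the map are monomials times nonvanishing functions.

Apply this to $Vg_1\cdots g_m$ at the points of $\{|u|\le r/2\}$. Each factor then has the same monomial form. Absorb the nonvanishing factor of $V$ into a coordinate, take a smooth partition of unity, split each chart into orthants, and keep the orthants on which $g>0$. This gives finitely many Lipschitz maps $\varpi:[0,1]^d\to U_+$ and smooth functions $\varphi\ge0$ on $[0,1]^d$ such that
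\[
\int_{U_+}f\,du=\sum_\varpi\int_{(0,1)^d}f(\varpi(v))\varphi(v)\prod_iv_i^{\mu_i-1}dv
\]
for all Borel $f\ge0$ that vanish for $|u|>r/2$. Each $\varpi$ is injective on $(0,1)^d$, and its Jacobian is comparable to $\prod v_i^{\mu_i-1}$, with integers $\mu_i\ge1$. Either $V\circ\varpi$ is bounded away from zero, or $V\circ\varpi=c_1\prod v_i^{\sigma_i}$ with $c_1>0$ and integers $\sigma_i\ge0$ that are not all zero. Maps of the first kind contribute $O(e^{-\beta(I+c)})$ to \eqref{eq:piece} and are discarded. Maps of the second kind exist because $V(0)=0$.

For such a map let $\lambda\doteq\min_{\sigma_i>0}\mu_i/\sigma_i$. Let $\mathcal J$ be the set of indices that attain the minimum, and let $l\doteq|\mathcal J|$. Substitute
\begin{gather*}
v_i=e^{-T\omega_i/\sigma_i}\ \ (i\in\mathcal J),\qquad v_i=e^{-s_i}\ \ (i\notin\mathcal J),\\
T=\log\beta+X,\qquad X=\tau+\log c_1-\sum\nolimits_{i\notin\mathcal J}\sigma_is_i ,
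\end{gather*}
where $\omega$ is in the unit simplex, $s_i>0$ and $\tau\in\R$. Then $\beta V=e^{-\tau}$. With $\zeta=(\tau,\omega,s)$,
\begin{equation}\label{eq:sub}
e^{-\beta V(\varpi(v))}\prod_iv_i^{\mu_i-1}dv=\mathrm{const}\cdot\beta^{-\lambda}T^{l-1}1_{\{T>0\}}\,\mathfrak m(d\zeta),
\end{equation}
where $\mathfrak m$ is the probability measure proportional to
\[
\exp\Big(-\lambda\tau-e^{-\tau}-\sum\nolimits_{i\notin\mathcal J}(\mu_i-\lambda\sigma_i)s_i\Big)d\tau\,d\omega\,ds .
\]
This measure does not depend on $\beta$. Under $\mathfrak m$ the vector $\omega$ is uniform and independent of $X$. Since $\mu_i>\lambda\sigma_i$ for $i\notin\mathcal J$, the density of $X$ is at most $Ce^{-c|x|}$.

Among all $h_0$ and $\varpi$, let $\lambda_*$ be the least $\lambda$, and let $l_*$ be the largest $l$ that occurs with $\lambda_*$. Put
\[
\bar p(\beta)\doteq\beta^{d/2-\lambda_*}(\log\beta)^{l_*-1}e^{-\beta I},\qquad\mathcal P_\beta\doteq\gamma(\sqrt\beta A)/\bar p(\beta).
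\]
Take a map $\varpi$ with exponents $(\lambda_*,l_*)$, and integrate \eqref{eq:dens} over $u\in\varpi((0,1)^d)$ and $N(y)\le C$. By \eqref{eq:sub} this shows that $\mathcal P_\beta\ge c$.

Let $\Omega$ be the disjoint union over $h_0$ and $\varpi$ of the spaces of pairs $(\zeta,y)$, each with the measure $\mathfrak m\times\gamma^\perp$. Let $\Psi_\beta=0$ where $T\le0$. Where $T>0$, define $w_\beta\doteq x_t(\varpi(v),y)/t$ and
\[
\Psi_\beta\doteq\mathrm{const}\cdot\Big[\beta^{\lambda_*-\lambda}(\log\beta)^{l-l_*}\Big(1+\frac X{\log\beta}\Big)^{l-1}\Big]\varphi(v)\,\alpha_t(\varpi(v),y),
\]
with the constant coming from \eqref{eq:piece} and \eqref{eq:sub}. The image under $w_\beta$ of the measure with density $\Psi_\beta$ is then bounded above by $\mathcal P_\beta\,\gamma(\cdot\mid\sqrt\beta A)$, and its mass is $\mathcal P_\beta-O(j^{-2})$. Also
\begin{equation}\label{eq:dom}
\Psi_\beta\le C(1+|X|)^le^{2C_2N(y)^2}.
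\end{equation}

\smallskip\noindent\emph{Step 5: the coupling.}
Let $\beta=j-1$ and $\beta'=\beta_j$, and mark with a prime the quantities that belong to $\beta'$. We use the same $(\zeta,y)$ at both temperatures, so that $0\le T'-T\le1/\beta$. We claim that
\begin{equation}\label{eq:L1}
\int_\Omega|\Psi_\beta-\Psi_{\beta'}|\le\frac C{\beta\log^2\beta}.
\end{equation}
There are three contributions.

First, the set $\{T\le0<T'\}$ confines $X$ to an interval of length at most $1/\beta$ at $-\log\beta$. By \eqref{eq:dom} it contributes $O(\beta^{-1-c})$.

Second, the derivative of the bracket in $\Psi_\beta$ with respect to $\log\beta$ is at most $C(1+|X|)^l/\log^2\beta$ in absolute value. This holds because either $\lambda>\lambda_*$, or $\lambda=\lambda_*$ and $l-l_*$ is a nonpositive integer.

Third, on $\{T>0\}$ we have $|t-t'|\le\beta^{-3/2}$ and
\[
|v-v'|\le\Theta/\beta,\qquad\Theta\doteq\sum\nolimits_{i\in\mathcal J}\omega_ie^{-T\omega_i/\sigma_i}\le\min\{1,C/T\}.
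\]
Thus $\varphi\alpha_t$ changes by at most $C(\Theta/\beta+\beta^{-3/2})e^{2C_2N(y)^2}$. The mean of $\Theta$ over $\omega$ is at most $C/T^2$, because $\omega_i=1$ if $l=1$ and $\omega_i$ has a bounded density if $l\ge2$. The set $\{T\le\frac12\log\beta\}$ has probability $O(\beta^{-c})$. Hence $\int_{\{T>0\}}(1+|X|)^l\Theta\,d\mathfrak m\le C/\log^2\beta$, and \eqref{eq:L1} follows.

By \eqref{eq:L1}, $\mathcal P_{\beta'}-\mathcal P_\beta=O(1/(j\log^2j))$. Therefore $p_j/p_{j-1}=(1+o(1))e^{-(\beta'-\beta)I}$. Let $\Gamma$ be the image under $(w_\beta,w_{\beta'})$ of the measure with density
\[
\min\{\Psi_\beta,\Psi_{\beta'}\}/\max\{\mathcal P_\beta,\mathcal P_{\beta'}\}.
\]
Property (1) follows from \eqref{eq:L1} and $\mathcal P_\beta\ge c$. Property (2) follows from \eqref{eq:acc}. For (3), the common term $y$ cancels, and so
\[
w_\beta-w_{\beta'}=\sqrt\beta\,h_t(\varpi(v),y)-\sqrt{\beta'}\,h_{t'}(\varpi(v'),y)\in H .
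\]
The two values of $h$ differ by at most $C(\Theta/\beta+\beta^{-3/2}j^{1/10})$. Since $|h_t|\le\sqrt{2I}+1$ and $\sqrt j(\sqrt{\beta'}-\sqrt\beta)\le1$,
\[
\sqrt j\,|w_\beta-w_{\beta'}|\le\sqrt{2I}+1+C\Theta+o(1).
\]
Now $\Theta$ is bounded and tends to zero pointwise as $j\to\infty$. By \eqref{eq:dom} and dominated convergence,
\[
\int e^{j|w-\tilde w|^2}d\Gamma\le e^{(\sqrt{2I}+1)^2}+o(1).
\]
We can therefore take $C_0$ to be twice the largest of $e^{(\sqrt{2I}+1)^2}$ and the finitely many numbers $1/a_*$. Without corners, Step 1 bounds these numbers in terms of $I$ alone.
\end{proof}

\subsection{The lower bound}

Call a scheme \emph{basis-free with budget $n$} if it draws $n$ independent copies of $W$, and learns about them and about $A$ only by testing whether linear combinations of the copies belong to $A$. The tests may be randomized, adaptive and arbitrarily many. The annealing estimator is such a scheme, with budget $KM$.

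\begin{theorem}\label{thm:lower}
Let $e\in B^*$ with $|e|=1$, and let $\delta\in(0,1]$. Suppose that for each $\eps$ the estimator $\tilde\theta^\eps$ is basis-free with budget at most $\delta^{-2}\eps^{-2}$. Then there is $I\in[1,2]$ such that, for the half-space $A=\{x:\langle e,x\rangle\ge\sqrt{2I}\}$,
\[
\limsup_{\eps\to0}E\big|\tilde\theta^\eps/p^\eps-1\big|\ge\delta/12 .
\]
\end{theorem}

\begin{proof}
The answers to all tests are determined by the variables $\langle e,W_i\rangle/\sqrt{2I}$, which are independent and $N(0,1/(2I))$. Let $I'=I+\delta\eps$. The relative entropy between their joint laws for $I$ and $I'$ is at most $n(\delta\eps)^2/4\le1/4$. By Pinsker's inequality the two laws of $\tilde\theta^\eps$ are within $1/2$ in total variation.

Since $e^{x^2/2}P(\langle e,W\rangle\ge x)$ is decreasing, the two target probabilities differ by a factor of at least $e^\delta>(3+\delta)/(3-\delta)$. So no number has relative error below $\delta/3$ for both. Let $f_\eps(I)$ be the probability that the relative error is at least $\delta/3$. Then $f_\eps(I)+f_\eps(I+\delta\eps)\ge1/2$, and so $\int_1^2f_\eps(I)\,dI\ge(1-\delta\eps)/4$. By Fatou's lemma, some $I$ has $\limsup_{i\to\infty}f_{1/i}(I)\ge1/4$.
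\end{proof}

\begin{remark}
Access to coordinates does not help if the guarantee is to be uniform in the dimension. In $\R^d$ let $A=\{x:\langle\xi,x\rangle\ge\sqrt{2Id}\}$, with $\xi$ a standard normal vector, so that $I(A)\to I$ as $d\to\infty$. By Gram--Schmidt orthogonalization, the answers to $n$ tests at arbitrary points are determined by $n$ independent $N(0,1/(2Id))$ variables. The same comparison of $I$ and $I'$ shows that, for each $\eps$, order $\delta^{-2}\eps^{-2}$ tests are needed for some half-space of high dimension.
\end{remark}

\section{Extension to Risk-Sensitive Functionals}\label{sec:ext}

Since degenerate minimizers are allowed, the risk-sensitive functionals considered in \cite{DWS} reduce to probabilities.

\begin{theorem}
Assume Condition \ref{con:Q}. Let $F:D\to\R$ be Borel, bounded below and $\rho$-continuous at the points of $H$. Near each minimizer of $F(h)+|h|^2/2$, suppose that $F$ has the Lipschitz and holomorphy properties required of $G$ in Condition \ref{con:A}. Then for each $\delta\in(0,1]$ and all small $\eps$, the annealing estimator computes $Ee^{-F(\sqrt\eps W)/\eps}$ with mean relative error at most $\delta$, using $O(\delta^{-2}\eps^{-2})$ evaluations of $F$.
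\end{theorem}

\begin{proof}
By adding a constant we may assume that $F\ge1$. Append to $W$ an independent standard normal vector $\xi\in\R^2$, and let
\[
A=\{(x,z)\in D\times\R^2:|z|^2/2\ge F(x)\}.
\]
Since $|\xi|^2/2$ is a standard exponential variable, $p^\eps=Ee^{-F(\sqrt\eps W)/\eps}$. At a minimizer $z\ne0$, so $G=|z|^2/2-F(x)$ has nonzero derivative. Hence Condition \ref{con:A} holds and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[General diffusions]\label{ex:sde}
Consider the It\^o equation
\[
dX^\eps=b(X^\eps)\,ds+\sqrt\eps\,\sigma(X^\eps)\,dW,\qquad X^\eps(0)=x_0\in\R^d,\quad s\in[0,1],
\]
with real analytic $b$ and $\sigma$. We assume that for each $h\in H$ the equation $\dot\phi=b(\phi)+\sigma(\phi)\dot h$, $\phi(0)=x_0$, has a solution $\phi^h$ on $[0,1]$. No ellipticity or gradient structure is required. The event is that $X^\eps$ exists on $[0,1]$ and $g(X^\eps)\ge0$, where $g$ is a real analytic map from $C([0,1];\R^d)$ to a Euclidean space. Suppose that $0<I(A)<\infty$ and $p^\eps>0$, and that at each minimizer the active constraints $h\mapsto g_i(\phi^h)$ have linearly independent derivatives. We verify the two conditions.

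Fix $\alpha\in(1/3,1/2)$, and let $B$ be the closure of the smooth paths from $0$ in the $\alpha$-H\"older norm. For $x\in B$ let $x^{(i)}$ be the $i$th dyadic piecewise linear interpolation. Let $D$ be the set of $x$ for which the iterated integrals of $x^{(i)}$ converge in the $2\alpha$-H\"older norm to some $\mathbb X$, and the dyadic quadratic variations of the first component converge to some $[x]$. Then $\gamma(D)=1$ \cite[Chapter 3]{FH}. Put $Q(x)=(\mathbb X,[x])$. The mixed iterated integrals of $h\in H$ and $y\in B$ have $2\alpha$-H\"older norm at most $C|h|\,\|y\|$, by integration by parts and the Cauchy--Schwarz inequality. Also $h^{(i)}\to h$ in $H$, $y^{(i)}\to y$ in $B$, and $[h+ty]=t^2[y]$. This gives Condition \ref{con:Q}.

For $x\in D$ let $Z(x)$ solve the rough differential equation
\[
dZ=\Big(b-\tfrac12[x]\sum\nolimits_i(D\sigma_i)\sigma_i\Big)(Z)\,ds+\sigma(Z)\,d(x,\mathbb X),\qquad Z(0)=x_0,
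\]
where the $\sigma_i$ are the columns of $\sigma$. We use two facts \cite[Chapters 8 and 9]{FH}. For smooth compactly supported coefficients the solution is a locally Lipschitz function of the driving rough path, and for Brownian motion it is the Stratonovich solution. The second fact gives $Z(\sqrt\eps W)=X^\eps$. The first, after cutting off the coefficients away from the range of $\phi^h$, shows that $Z$ is defined and $\rho$-Lipschitz near each $h\in H$. This proves part (1) of Condition \ref{con:A}, and the Lipschitz property of the vector $G$ of active components of $g(Z)$.

For complex $(h,t)$ near $(h_0,0)$, use the holomorphic extensions of the coefficients, drive the equation by $h+ty^{(i)}$, and replace $[x]$ by $t^2[y]$. This is an ordinary differential equation, so its solution is holomorphic in $(h,t)$. If $N(y)\le1$ and $i$ is large, the real and imaginary parts of the driver form a rough path within $C(|h-h_0|+|t|)$ of that of $(h_0,0)$. The same continuity theorem therefore keeps the solutions in a small complex neighborhood of $\phi^{h_0}$, and shows that they converge uniformly in $(h,t)$ as $i\to\infty$. Composing the limit with $g$ gives the required extension of $G$.

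Thus Theorem \ref{thm:main} applies. A test of $w\in A_j$ consists of solving the stochastic equation at temperature $1/\beta_j$ with the Brownian path $w$.
\end{example}

\begin{example}[Elliptic diffusions]
In Example \ref{ex:sde}, let $\sigma\sigma^T$ be invertible everywhere. Let $g_0$ be analytic on $\R^d$ and somewhere positive, with $\nabla g_0\ne0$ on its zero set. Consider the event that $g_0(X^\eps(s_i))\ge0$ for at least one of finitely many times $s_i\in(0,1]$, and suppose that the noiseless path does not realize it. Then $0<I(A)<\infty$, and $p^\eps>0$ by the support theorem.

The gradient of $h\mapsto g_0(\phi^h(s_i))$ at a zero of this function has a time derivative that is nonzero before $s_i$ and zero afterwards. A minimizer that realizes the event at time $s_i$ is a nonzero multiple of this gradient, so it determines $i$. The event is therefore given by one regular constraint near each minimizer, and it has no corners. The constant in Theorem \ref{thm:main} depends on the dimension and on the monitoring times only through $I(A)$.

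Crossing a level at some time in the whole interval $[0,1]$, as in the last example of \cite{DWS}, is not an analytic event and is not covered by Condition \ref{con:A}.
\end{example}

\begin{example}[Reaction--diffusion equations]
Consider $\partial_su=\Delta u+f(u)+\sqrt\eps\,\dot W$ on a bounded interval, with space-time white noise and analytic $f$. Assume that the controlled equations do not blow up. Let $\gamma$ be the law of the stochastic convolution, let $B$ be its support in the continuous functions, and take $Q=0$. The linearization of the mild equation is the identity minus a Volterra operator. By the implicit function theorem the solution is therefore an analytic function on a neighborhood of $H$ in $B$. Theorem \ref{thm:main} applies to events $\{g(u)\ge0\}$ under the assumptions on $g$ made in Example \ref{ex:sde}.
\end{example}

\section{Relation to Other Accelerated Monte Carlo Schemes}\label{sec:rel}

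With $k$ temperatures, the best decay rate of the second moment of the INS estimator is $(2-2^{1-k})I(A)$ \cite{DWS}. An analogous bound holds for the dynamical version applied to Gibbs measures \cite{DW}. We keep the idea of \cite{DWS} that temperature is a parameter available in every problem. The difference is that we hold the law of the noise fixed and rescale the event, so that no likelihood ratio between temperatures is needed.

Importance sampling can be much cheaper than $\eps^{-2}$ once the variational problem has been solved. Efficient schemes are built from subsolutions \cite{DuWa} or by repeated optimization along the path \cite{VW}. The recent schemes of \cite{LRSS} use the gradient and Hessian at a unique nondegenerate minimizer. A scheme that overlooks part of the event can be worse than standard Monte Carlo \cite{GW}. The efficiency of splitting likewise depends on subsolution-type properties of the importance function \cite{DD,CMR}. In the idealized case of exact resampling, splitting has cost of order $\delta^{-2}\log^2(1/p^\eps)$ \cite{BLR}. Theorem \ref{thm:main} attains this order with no importance function and no idealized resampling. We count each solution of the equation as one unit of cost, and do not study time discretization.

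The ingredients of the estimator are known. Annealed importance sampling is due to Jarzynski \cite{Jar} and Neal \cite{Nea}, and the kernels $P_k$ are preconditioned Crank--Nicolson moves \cite{CRSW}. Sequences of inflated noise levels are used in structural reliability \cite{CPLZW,XW}. We are not aware of an earlier polynomial bound for such a scheme that covers general diffusions or degenerate minimizers.

The closest analyses are the following. For multimodal Gibbs measures in finite dimensions, \cite{AIJSW} uses spectral estimates to show that annealed importance sampling with Langevin dynamics has time complexity quadratic in the inverse temperature; see also \cite{Son}. Guo, Tao and Chen \cite{GTC} bound the error by the Wasserstein action of the annealing path, and a discrete notion of action is developed in \cite{HJLWZ}. Lemma \ref{lem:ais} is in the same spirit. Because it involves only bounded test functions, mass that must pass between separated modes is charged by its amount and not by the difficulty of moving it.

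The reduction in Steps 2 and 3 combines the Lyapunov--Schmidt method with Laplace's method on Wiener space \cite{BA,IK}. The use of Borell's inequality in the Appendix follows \cite{FO}. Asymptotics based on resolution of singularities were applied to swap acceptance rates in \cite{NW}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:early}]
For $j\le1/\eps$ the sets $A_{j-1}$ and $A_j$ do not depend on $\eps$. If the claim fails, there are $f_i\in\mathcal F$ with $\cD_j(f_i)\to0$ and $|\nu_{j-1}(f_i)-\nu_j(f_i)|\ge\delta_j$. The form $\cD_j$ is convex and continuous on $L^2(\gamma)$. So a weak limit point $f$ has $\cD_j(f)=0$ and $\nu_{j-1}(f)\ne\nu_j(f)$. A level of $f$ then splits $A_{j-1}\cup A_j$ into two sets $E_1,E_2$ of positive measure with $\int_{E_1}\T_j(w,E_2)\gamma(dw)=0$.

The set $\{w:\T_j(w,E_2)>0\}$ has positive measure, and by the Cameron--Martin theorem it is invariant under translations by $H$. By the Gaussian zero-one law it has full measure, which is a contradiction.
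\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We use Borell's inequality \cite[Section 4.3]{Bog}. If a set has Gaussian measure at least $1/2$, then its enlargement by the Cameron--Martin ball of radius $s$ has measure at least $1-e^{-s^2/2}$.

For part (1), let $\varrho\doteq\sup\{\|h\|:h\perp S,\ |h|\le1\}$. Since the embedding is compact and $B^*$ is dense in $H$, we can make $\varrho$ as small as we like for all $S\supset S_L$ by the choice of $S_L$. For $y\in D$ and $h\perp S$, Condition \ref{con:Q} gives
\[
N(y+h)^2\le C\big(N(y)^2+|h|N(y)+\varrho|h|^2\big),
\]
with $C$ independent of $S$. Choose $R$ with $P(N(\Pi^\perp W)\le R)\ge1/2$. Then
\[
P\big(N(\Pi^\perp W)^2>C(R^2+Rs+\varrho s^2)\big)\le e^{-s^2/2}.
\]
It is enough to have $\varrho\le1/L$ and $C\varrho L<1/2$.

For part (2), write $Y=\Pi^\perp\tilde W$ with $\tilde W$ an independent copy of $W$. Then $Y'=Y''+\Pi W/\sqrt j$, where $Y''$ has law $\gamma^\perp$. Hence $Y'\in D$ almost surely. As $j\to\infty$ we have $Y''\to Y$ almost surely, and the two have the same law. By Lusin's theorem $Q(Y'')\to Q(Y)$ in probability, and so $Q(Y')\to Q(Y)$ in probability. Thus for some $R$ and all large $j$, the set of $(\tilde W,W)$ with
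\[
Y,Y'\in D,\qquad\|Q(Y')-Q(Y)\|\le\eta/2,\qquad\|Y\|+\|W\|\le R
\]
has probability at least $1/2$. On this set $\|Y'-Y\|\le R/\sqrt j$.

A translation of $(\tilde W,W)$ by an element of $H\times H$ of norm at most $s$ adds vectors $k$ and $k'$ to $Y$ and $Y'$, with $|k|\le s$ and $|k-k'|\le2s/\sqrt j$. It changes $Q(Y')-Q(Y)$ by
\[
q(k',Y')-q(k,Y)+Q(k')-Q(k),
\]
whose norm is at most $C(1+s)^2/\sqrt j$. This is below $\eta/2$ when $s=cj^{1/4}$, with $c$ small and $j$ large. Borell's inequality on $B\times B$ gives the claim.
\end{proof}

\end{document}
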